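\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\dsum}{d_{\mathrm{sum}}}
\newcommand{\dcov}{d_{\mathrm{cov}}}
\newcommand{\dmin}{d_{\mathrm{min}}}
\newcommand{\DS}[2]{\textnormal{\textsc{#1}-$#2$-\textsc{DS}$(\Gamma)$}}

\title{Finding Diverse Optimal Solutions:\\ A Lattice Dichotomy for Valued Constraint Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
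\maketitle

\begin{abstract}
A collection of $k$ minimum $s$-$t$ cuts of maximum diversity can be found in polynomial time (de Berg et al., ISAAC'23). The reason is that these cuts form a distributive lattice, and the method has since been applied to stable matchings and other problems with such a structure. We prove a converse. Consider any optimization problem defined by a valued constraint language in which variables can be fixed to constants. Measure diversity by the sum of pairwise weighted Hamming distances, or by the weight of the union. If the optimal solutions of every instance form a sublattice of a product of chains, for some ordering of the values that need not be known, then $k$ most diverse optimal solutions can be found in polynomial time, with $k$ part of the input. For every other language the problem is NP-hard to approximate within some constant factor, already for $k=2$. The domain and the language may be infinite, and for finite languages the criterion is decidable. We also classify the problem of maximizing the minimum pairwise distance: it is either pseudo-polynomial for every fixed $k$, or strongly NP-hard for some $k\le3$. Lastly, we consider the plain Hamming distance, for which tractable cases outside this lattice class exist. For every finite language of the above kind, either a linear program computes the maximum diversity in time polynomial in the instance and in $k$, or the problem is NP-hard for a fixed $k$. To our knowledge, the only earlier classification concerned two solutions of Boolean formulas (Crescenzi and Rossi, 2002).
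\end{abstract}

\section{Introduction}\label{sec.intro}

The \emph{valued constraint satisfaction problem} asks for an assignment of values to variables that minimizes a sum of local costs. Restricting the allowed costs gives minimum cut, $2$-\textsc{Sat}, Horn satisfiability, linear equations over finite fields, and many other classical problems. In this paper we determine for which of these problems one can efficiently find several optimal solutions that are as different as possible.

Let $D$ be a set of values, either finite or equal to $\mathbb N$. A \emph{cost function} is a map $f\colon D^r\to\mathbb Q\cup\{\infty\}$ with finitely many finite entries, and it is given by listing these entries. Its \emph{hard part} is obtained by replacing every finite entry with $0$. A \emph{language} $\Gamma$ is a set of cost functions that contains the hard part of each of its members. It is \emph{crisp} if all costs are $0$ or $\infty$. It \emph{has constants} if, for every $a\in D$, it contains the unary function that is $0$ at $a$ and $\infty$ elsewhere.

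An \emph{instance} $I$ is a sum of terms $f(v_1,\dots,v_r)$ with $f\in\Gamma$, and $V$ denotes the set of variables occurring in it. We write $\Opt(I)\subseteq D^V$ for the set of assignments of minimum, finite cost. An assignment $x$ is identified with the set of \emph{elements} $\{(v,x_v):v\in V\}$.

\begin{problem}[$k$-\textsc{Diverse Solutions} over $\Gamma$]
The input consists of an instance $I$, nonnegative integer weights $w$ on the elements, and a number $k$ in unary. Find $x^1,\dots,x^k\in\Opt(I)$, repetitions allowed, that maximize $d(x^1,\dots,x^k)$, or report that $I$ is infeasible.
\end{problem}

For $d$ we take the weighted forms of the three measures studied by de Berg, L\'opez Mart\'inez and Spieksma~\cite{BLS23}:
\[
\dsum=\sum_{i<j}w(x^i\triangle x^j),\qquad
\dcov=w\Big(\bigcup_i x^i\Big),\qquad
\dmin=\min_{i<j}w(x^i\triangle x^j).
\]
The resulting problems are denoted by \DS{Sum}{k}, \DS{Cov}{k} and \DS{Min}{k}.

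\paragraph{Motivation.}
Diverse minimum $s$-$t$ cuts are a special case, with $D=\{0,1,2\}$. Give each vertex $u$ a variable $x_u\in\{0,1\}$, and fix $x_s=1$ and $x_t=0$. Give each edge $e=(u,v)$ a variable $z_e$, subject to $x_u=1\Rightarrow z_e\ge1$ and $z_e=2\Rightarrow x_v=1$, and charge one unit if $z_e=1$. In an optimal solution, the edges with $z_e=1$ form a minimum cut, and every minimum cut arises in this way. Putting weight $1$ on the elements $(z_e,1)$ and weight $0$ elsewhere gives the problem of~\cite{BLS23}.

That paper maximizes $\dsum$ and $\dcov$ by using the lattice of minimum cuts, and closes by asking whether diversity leads to similar structures in other problems. Later work turned the method into general sufficient conditions~\cite{BLS25,IMMS25}. The condition in~\cite{BLS25} is that the solutions form an explicitly represented sublattice of a product of chains. This leaves the main question open. A single optimal solution can be easy to find for many reasons, among them Gaussian elimination, local consistency, and several generalizations of submodularity. Do any of these give further tractable cases of the diverse problem?

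\paragraph{Our results.}
We show that they do not.

\begin{definition}
For a finite set $S\subseteq D^V$, let $S_v=\{x_v:x\in S\}$. We call $S$ \emph{orderable} if each $S_v$ can be linearly ordered so that $S$ is closed under coordinatewise minimum and maximum. We call $\Gamma$ a \emph{lattice language} if $\Opt(I)$ is orderable for every instance $I$.
\end{definition}

The submodular cost functions on $\mathbb N$ form a lattice language, and it contains the cut example. In general the orders depend on the instance and on the variable, as happens already for the Boolean constraint $x\ne y$. They are not part of the input.

\begin{theorem}\label{thm.main}
Let $\Gamma$ be a language with constants.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\Gamma$ is a lattice language, then \DS{Sum}{k} and \DS{Cov}{k} can be solved in polynomial time, with $k$ part of the input.
\item Otherwise both problems are NP-hard to approximate within some constant factor, even for $k=2$ and weights bounded by a constant.
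\end{enumerate}
\end{theorem}

The two parts are proved in Sections~\ref{sec.algorithm} and~\ref{sec.hardness}. One algorithm serves all lattice languages, and its running time is polynomial in the number of values as well. Assuming $\mathrm P\ne\mathrm{NP}$, the theorem also says that an approximation scheme for \emph{two} solutions exists only if there is an exact algorithm for \emph{any number} of solutions. Although the definition of a lattice language refers to all instances, for a finite language over a finite domain it suffices to test one explicit set (Corollary~\ref{cor.decidable}).

Section~\ref{sec.min} treats the bottleneck measure, which is NP-hard for three minimum cuts~\cite{BLS23}. A relation is \emph{definable} if it is the projection of a nonempty set $\Opt(I)$ onto a tuple of variables, repetitions allowed. We call $\Gamma$ \emph{rectangular} if no definable binary relation contains exactly three of the four pairs of a set $\{a,b\}\times\{c,d\}$.

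\begin{theorem}\label{thm.min}
Let $\Gamma$ be a language with constants. If $\Gamma$ is a rectangular lattice language, then \DS{Min}{k} can be solved in time $|I|^{O(1)}(W+2)^{O(k^2)}$, where $W$ is the total weight. Otherwise it is NP-hard for $k=2$ or for $k=3$, even with polynomially bounded weights.
\end{theorem}

Our reductions give different weights to different values of one variable, just as the cut example does. Call the weights \emph{plain} if $w(v,a)$ depends on $v$ only. This case includes the ordinary Hamming distance between assignments, and it has more tractable languages (Appendix~\ref{app.example}). In Section~\ref{sec.plain} we prove by a different method that it still has a dichotomy. The result concerns the \emph{evaluation version}, which asks for the minimum cost and the maximum diversity, but not for the solutions.

\begin{theorem}\label{thm.plain}
Let $\Gamma$ be a finite language over a finite domain that has constants or is crisp. The evaluation version of \DS{Sum}{k} with plain weights is either solvable in polynomial time with $k$ part of the input, or NP-hard for some fixed $k$. The same holds for \DS{Cov}{k}.
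\end{theorem}

This does not follow by applying the dichotomy for valued constraints to each $k$ separately, because $k$ solutions together take their values in $D^k$, which has exponential size. For \emph{global} minimum cuts the analogous statement fails: the diverse problem is polynomial for every fixed $k$, by enumeration, but NP-hard when $k$ is part of the input~\cite{Han23}.

\paragraph{Related Work.}
The closest earlier result is by Crescenzi and Rossi~\cite{CR02}, who classified the crisp Boolean languages by the complexity of finding two solutions at maximum Hamming distance. Gima et al.~\cite{Gima24} and Misra et al.~\cite{MMR24} studied the Boolean case from the parameterized viewpoint, and the former also gave a lattice-based algorithm for $k$ solutions of double Horn formulas. We know of no earlier classification for larger domains, for more than two solutions, or for optimal solutions of valued problems. Iwamasa et al.~\cite{IMMS25} made the lattice algorithms faster by using network flows, and the last step of our algorithm is a weighted form of theirs. For recent fixed-parameter algorithms, see~\cite{Kum25,Deh26}. Diverse spanning trees are also tractable~\cite{Han21}, but that problem is not defined by a language of freely combinable constraints, and our theorems do not cover it.

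For $k=1$, maximizing $\dcov$ is a minimum cost homomorphism problem, and these problems were classified by Takhanov~\cite{Tak10}. Our \emph{links} are modelled on the graph of pairs of values that he, and later Kolmogorov and \v Zivn\'y~\cite{KZ13}, used in their proofs. Those proofs can confine a variable to any subset of the domain. The measure $\dsum$ gives us no such tool, since it never rewards a value for appearing in all solutions, so our gadgets must cope with variables that take unintended values. The passage from tournaments on the values to instance-dependent linear orders goes back to Cohen, Cooper and Jeavons~\cite{CCJ08}. We derive the form we need from a theorem on comparability graphs. The tractable class of Theorem~\ref{thm.min} is analysed with the non-crossing condition that Bulatov and Marx~\cite{BM10} found for cardinality constraints.

\section{Preliminaries}\label{sec.prelim}

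\subsection{Definable Relations}

A \emph{formula} is a conjunction of atoms $R(v_1,\dots,v_r)$ in which every $R$ is definable. The following standard fact lets us describe reductions by formulas.

\begin{lemma}\label{lem.formula}
For every formula $\Phi$ there are an instance $I$ and a number $c$ such that $\Phi$ is satisfiable if and only if $I$ has minimum cost $c$. In that case the solution set of $\Phi$ is a projection of $\Opt(I)$. If the relations of $\Phi$ come from a fixed finite set, then $I$ and $c$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
For each atom, take a fresh copy of an instance defining its relation, and identify the projected variables with the arguments of the atom. This may merge variables of $\Phi$. Let $I$ be the sum of the copies and $c$ the sum of their minimum costs. Every assignment costs at least $c$, with equality exactly when it is optimal in every copy.
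\end{proof}

Weights are carried from $\Phi$ to $I$ by adding the weights of merged variables and giving weight $0$ to new ones. This preserves all three measures. The lemma also shows that a nonempty relation obtained from definable ones by conjunction and projection is definable. If $\Gamma$ has constants, we may fix coordinates as well. In a lattice language every definable relation is orderable, since projections of orderable sets are orderable.

\subsection{Solving a Single Instance}

An operation $g\colon D^m\to D$ \emph{preserves} a relation $R$ if applying $g$ coordinatewise to $m$ tuples of $R$ always gives a tuple of $R$. A \emph{majority operation} satisfies $g(a,a,b)=g(a,b,a)=g(b,a,a)=a$. A \emph{fractional polymorphism} of $\Gamma$ is a probability distribution on $m$-ary operations such that
\[
\mathbb E_g\, f\big(g(t_1,\dots,t_m)\big)\le\tfrac1m\big(f(t_1)+\dots+f(t_m)\big)
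\]
for all $f\in\Gamma$ and all tuples $t_1,\dots,t_m$. It is \emph{cyclic} if $m\ge2$ and every operation in its support is invariant under cyclic shifts of its arguments.

\begin{theorem}[Thapper and \v Zivn\'y \cite{TZ17}]\label{thm.tz}
Let $\Gamma$ be a finite language over a finite domain. An operation preserves all definable relations if and only if it lies in the support of a fractional polymorphism. If some majority operation does so, then the minimum cost of every instance equals the value of its $(2,3)$-Sherali--Adams relaxation.
\end{theorem}

This relaxation is a linear program. It has one unknown for each finite entry of each term, and one for each assignment to at most three variables. Its size is therefore polynomial in $|I|$ and $|D|$.

The next result is needed only in Section~\ref{sec.plain}. The \emph{basic relaxation} of an instance chooses a distribution on the finite-cost tuples of each term, and a distribution on the values of each variable. It requires the latter to be the marginals of the former, and it minimizes the expected cost.

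\begin{theorem}[\cite{KO15,KKR17,Bul17,Zhu20}]\label{thm.vcsp}
Let $\Gamma$ be a finite set of cost functions over a finite domain.\footnote{Parts (a) and (b) are often stated for cores only. The general form follows by passing to the core; see also~\cite{BSL24}. Part (c) is due to Kolmogorov, Krokhin and Rol\'inek~\cite{KKR17} and holds without a core assumption.}
\begin{enumerate}[label=(\alph*),nosep]
\item If $\Gamma$ has no cyclic fractional polymorphism, then computing the minimum cost is NP-hard.
\item If it has one, then an optimal solution can be found, or infeasibility detected, in polynomial time.
\item In the latter case, the minimum cost of a feasible instance equals the value of the basic relaxation in which each variable is restricted to the values it takes in feasible assignments.
\end{enumerate}
\end{theorem}

\section{A Polynomial Time Algorithm for Lattice Languages}\label{sec.algorithm}

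Here we prove Theorem~\ref{thm.main}(a). We first show that suitable orders can be read off from a graph on the elements (Section~\ref{sec.orders}). We then compute this graph (Section~\ref{sec.graph}) and optimize over the resulting lattice (Section~\ref{sec.potential}).

\subsection{Recovering the Orders}\label{sec.orders}

Let $S\subseteq D^V$ be finite and nonempty, and let $S_{uv}$ be its projection onto $(u,v)$. Let $E$ be the set of elements occurring in members of $S$. Two elements are \emph{compatible} if some member of $S$ contains both. The \emph{conflict graph} of $S$ has vertex set $E$ and joins the incompatible pairs. We say that $S$ is \emph{Helly} if every set of pairwise compatible elements of $E$ is contained in a member of $S$.

An \emph{arc} is an ordered pair $p=(a,b)$ of distinct values, and its reverse is $\bar p=(b,a)$. A binary relation \emph{ties} the arc $(a,b)$ to the arc $(c,d)$ if it contains $(a,c)$ and $(b,d)$, but not both $(a,d)$ and $(b,c)$. Suppose that each set $S_v$ carries a tournament $\to_v$. We call these tournaments \emph{coherent} if
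\[
a\to_u b\iff c\to_v d\qquad\text{whenever $S_{uv}$ ties $(a,b)$ to $(c,d)$.}
\]

\begin{observation}\label{obs.coherent}
Linear orders under which $S$ is closed under minimum and maximum are coherent.
\end{observation}
\begin{proof}
If $(a,c),(b,d)\in S_{uv}$ are ordered oppositely in the two coordinates, then their minimum and maximum are, in some order, $(a,d)$ and $(b,c)$.
\end{proof}

\begin{proposition}\label{prop.orderable}
The following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item $S$ is orderable;
\item $S$ is Helly and has coherent tournaments;
\item $S$ is Helly and its conflict graph has a transitive orientation.
\end{enumerate}
In this case, every transitive orientation of the conflict graph induces orders that witness (i).
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii). Coherence is Observation~\ref{obs.coherent}. Let $e_1,\dots,e_t$ be pairwise compatible, with $t\ge3$. By induction on $t$, for $i=1,2,3$ some $x^i\in S$ contains all of these elements except possibly $e_i$. The coordinatewise median of $x^1,x^2,x^3$ can be written with minima and maxima, so it lies in $S$. It contains all $t$ elements.

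(ii)$\Rightarrow$(iii). Ghouila-Houri's theorem~\cite{GH62} states that a graph has a transitive orientation provided that it has an orientation in which $f\to e\to f'$ implies that $f$ and $f'$ are adjacent. We construct an orientation of this kind.

Let $e=(u,a)$ and $f=(v,d)$ be in conflict, and take $x,y\in S$ with $e\in x$ and $f\in y$. Then $x_u\ne y_u$ and $x_v\ne y_v$. Since $(x_u,y_v)\notin S_{uv}$, the relation $S_{uv}$ ties $(x_u,y_u)$ to $(x_v,y_v)$. Hence
\[
a\to_u y_u\iff x_v\to_v d .
\]
The left side does not depend on $x$, and the right side does not depend on $y$. So their common truth value depends only on $e$ and $f$, and we put $e\to f$ if it is true. Exchanging the roles of $e$ and $f$ negates the condition, so every edge receives exactly one direction.

Suppose that $e$ is in conflict with two compatible elements $f$ and $f'$, and choose $y\in S$ containing both. Then $e\to f$ and $e\to f'$ are each equivalent to $a\to_u y_u$. Thus $f\to e\to f'$ is impossible, as required.

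(iii)$\Rightarrow$(i). This is Dilworth's argument for the lattice of maximum antichains~\cite{Dil60}. Let $<$ be any transitive orientation. The elements of one variable form a clique, so they are linearly ordered. Let $z$ be the coordinatewise minimum of $x,y\in S$, and suppose that two of its elements are in conflict, say $(u,z_u)<(v,z_v)$. We may assume $z_u=x_u$. Then $(u,x_u)<(v,z_v)\le(v,x_v)$, so two elements of $x$ are in conflict, which is absurd. The Helly property now gives $z\in S$. The maximum is handled symmetrically.
\end{proof}

\subsection{Computing the Conflict Graph}\label{sec.graph}

For a finite language $\Gamma$ over a finite domain $D$, let $F(\Gamma)$ be the set of ternary operations that preserve all definable relations. We regard it as a set of assignments whose variables are the triples in $D^3$. It contains the three coordinate projections.

\begin{lemma}\label{lem.majority}
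If $\Gamma$ is a lattice language, then $F(\Gamma)$ is orderable. If $F(\Gamma)$ is orderable, then it contains a majority operation.
\end{lemma}
\begin{proof}
The condition that $g$ maps three given tuples of $R$ into $R$ is an atom on the variables $D^3$. There are finitely many ternary operations, so finitely many such atoms determine $F(\Gamma)$. Variables that occur in none of these atoms are unconstrained and do not affect orderability. The first claim thus follows from Lemma~\ref{lem.formula}.

For the second claim we argue as Baker and Pixley~\cite{BP75}. Each element of the form $((a,a,b),a)$, $((a,b,a),a)$ or $((b,a,a),a)$ lies in at least two of the three projections. These elements are therefore pairwise compatible. By the Helly property, one operation contains them all.
\end{proof}

\begin{lemma}\label{lem.graph}
Given an instance $I$ of a lattice language with constants, one can in polynomial time either detect that $I$ is infeasible or compute the conflict graph of $\Opt(I)$.
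\end{lemma}
\begin{proof}
Let $D'$ be the set of values listed in $I$. Let $\Gamma'$ consist of the cost functions of $I$, their hard parts, and the constants from $D'$. This is a finite lattice language over $D'$. By Lemma~\ref{lem.majority} and Theorem~\ref{thm.tz}, a linear program of polynomial size computes the minimum cost of any of its instances. An element, or a pair of elements, lies in an optimal solution of $I$ if and only if fixing it with constants leaves the minimum cost unchanged. We test all elements and all pairs.
\end{proof}

\subsection{Maximizing the Diversity}\label{sec.potential}

The remaining step uses the potentials of Iwamasa et al.~\cite{IMMS25}.

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
Let $S=\Opt(I)$. Compute its conflict graph, and find a transitive orientation in polynomial time~\cite{Gol80}. By Proposition~\ref{prop.orderable}, we can then name the values in $S_v$ as $1,\dots,n_v$ so that $S$ is closed under minimum and maximum.

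For an element $e=(u,a)$, let $\ell^e$ be the least member of $S$ containing $e$. Its coordinate $\ell^e_v$ is the least $c$ for which $(v,c)$ is compatible with $e$, so it is known. If $x\in S$ and $x_u\ge a$, then $\min(x,\ell^e)$ contains $e$, and hence $x\ge\ell^e$.

Given $x^1,\dots,x^k\in S$, let $\pi(v,a)$ be the number of indices $i$ with $x^i_v\ge a$. Then
\begin{equation}\label{eq.potential}
k=\pi(v,1)\ge\dots\ge\pi(v,n_v+1)=0,\qquad \pi(e)\le\pi(v,\ell^e_v)\qquad(v\in V,\ e\in E).
\end{equation}
Conversely, let $\pi$ be an integer solution of~\eqref{eq.potential}, and put $x^i_v=\max\{a:\pi(v,a)\ge i\}$ for $1\le i\le k$. For every $e\in x^i$ we have $\ell^e\le x^i$, with equality at the variable of $e$. So $x^i$ is the maximum of these solutions $\ell^e$, and it belongs to $S$.

In both directions, the element $e=(v,a)$ lies in exactly $\mu_e=\pi(v,a)-\pi(v,a+1)$ of the $k$ solutions. The diversity equals $\sum_e w(e)\varphi(\mu_e)$, where $\varphi(\mu)=\mu(k-\mu)$ for $\dsum$ and $\varphi(\mu)=\min(\mu,1)$ for $\dcov$. Write $\mu_e=y_{e,1}+\dots+y_{e,k}$ with $0\le y_{e,j}\le1$, and maximize
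\[
\sum_{e,j}w(e)\big(\varphi(j)-\varphi(j-1)\big)\,y_{e,j}
\]
subject to~\eqref{eq.potential}. As $\varphi$ is concave, the best $y$ for an integer $\pi$ yields exactly the diversity. Each constraint has at most one $+1$ and one $-1$ in the columns of $\pi$. Apart from its bounds, each $y_{e,j}$ occurs in a single constraint. The matrix is therefore totally unimodular, and an integral optimum can be found in polynomial time.
\end{proof}

\section{Hardness of All Other Languages}\label{sec.hardness}

Throughout this section $\Gamma$ has constants and $k=2$. By Proposition~\ref{prop.orderable}, a set can fail to be orderable in two ways: it has no coherent tournaments, or it is not Helly. After introducing our gadgets, we give one reduction for each failure. Both start from \textsc{Max-Cut} in cubic graphs, which is NP-hard to approximate within some constant factor~\cite{AK00}. For brevity, we call $\Gamma$ \emph{hard} if it satisfies the conclusion of Theorem~\ref{thm.main}(b).

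\subsection{Links}

A \emph{gadget} is a formula with two distinguished variables $u$ and $v$, its \emph{terminals}. Some of its variables, including both terminals, are \emph{marked} with a set of two values. An ordered pair $(x,y)$ of solutions \emph{shows} $(x_z,y_z)$ at the variable $z$. The pair is \emph{perfect} if $\{x_z,y_z\}$ equals the mark of $z$ for every marked $z$.

Marks can be encouraged by weights. If the two values in the mark of $z$ have weight $1$ and its other values have weight $0$, then $z$ contributes $2$ to the diversity of a pair that shows its mark, and $0$ or $1$ otherwise. This holds for both $\dsum$ and $\dcov$.

\begin{definition}
Let $p=(a,b)$ and $q=(c,d)$ be arcs. A gadget is a \emph{link from $p$ to $q$} if some perfect pair shows $p$ at $u$ and $q$ at $v$, and no perfect pair shows $p$ at $u$ and $\bar q$ at $v$. The link is \emph{loose} if it has a solution in which $(u,v)$ equals $(a,d)$ or $(b,c)$.
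\end{definition}

The solution that makes a link loose may take any values on the other variables, whether marked or not. Links have the following properties.
\begin{itemize}[nosep]
\item If a definable relation $R$ ties $p$ to $q$, then the atom $R(u,v)$ is a link from $p$ to $q$. It is loose if $R$ contains three of the four pairs in $\{a,b\}\times\{c,d\}$.
\item A link from $p$ to $q$ is also a link from $\bar p$ to $\bar q$, as one sees by exchanging $x$ and $y$. With its terminals exchanged, it is a link from $q$ to $p$. Looseness is unaffected.
\item Links from $p$ to $q$ and from $q$ to $r$ can be \emph{concatenated}: take disjoint copies, and identify the second terminal of the first with the first terminal of the second. A perfect pair that shows $p$ at the start must show $q$ in the middle, and then $r$ at the end. So the result is a link from $p$ to $r$. It is loose if either part is, because the witnessing solution extends through the other part by one member of a perfect pair.
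\end{itemize}

An arc $p$ is \emph{reversible} if there is a link from $p$ to $\bar p$. We call $\Gamma$ \emph{twisted} if, for some arc $p$, there is a loose link from $p$ to $\bar p$.

\begin{observation}\label{obs.rigid}
If $\Gamma$ is not twisted, then no link from a reversible arc is loose.
\end{observation}
\begin{proof}
Otherwise concatenate a loose link from $p$ to $q$, the same link from $q$ back to $p$, and a link from $p$ to $\bar p$.
\end{proof}

\subsection{A reduction for twisted languages}

\begin{lemma}\label{lem.twist}
If some definable relation $S$ has no coherent tournaments, then $\Gamma$ is twisted.
\end{lemma}
\begin{proof}
Form a graph whose nodes are the pairs $(v,p)$, where $p$ is an arc with both values in $S_v$. Join $(u,p)$ and $(v,q)$ if $S_{uv}$ ties $p$ to $q$. Reversing all arcs is an automorphism of this graph. If it fixes no component, then it matches the components in pairs, and choosing one component from each pair gives coherent tournaments. Hence there is a path from some node $(v,p)$ to $(v,\bar p)$.

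Concatenating the atoms along this path gives a link from $p=(a,b)$ to $\bar p$. Take $x\in S$ with $x_v=a$. Its values along the path satisfy all these atoms and give both terminals the value $a$. So the link is loose.
\end{proof}

\begin{lemma}\label{lem.twisthard}
Every twisted language is hard.
\end{lemma}
\begin{proof}
Let $L$ be a loose link from $p=(a,b)$ to $\bar p$. Its terminals can take the values $(a,b)$ and $(b,a)$, and also one of $(a,a)$ and $(b,b)$. By symmetry, assume that $(b,b)$ is possible. The concatenation $L^3$ of three copies is again a link from $p$ to $\bar p$. Its terminals can take all four pairs in $\{a,b\}^2$, with the value $b$ at both junctions.

Let $m$ be the number of marked non-terminals of $L^3$, and give weight $1$ to the two values in each of their marks. Consider the pairs of solutions that show $p$ or $\bar p$ at each terminal. If the two terminals show different arcs, then the largest possible contribution of the non-terminals is $2m$. Pairs that show the same arc at both terminals exist, but none of them is perfect. Their largest contribution is therefore $2m-\gamma$ for some $\gamma$ with $1\le\gamma\le2m$. Exchanging the two solutions shows that $\gamma$ is the same for $p$ and for $\bar p$.

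Let $H$ be a cubic graph with $n$ vertices. Create a variable for each vertex, and give its values $a$ and $b$ the weight $M=6m$. Place a copy of $L^3$ on each edge. The resulting formula is satisfiable. Put $C=2Mn+(2m-\gamma)\cdot 3n/2$. A cut with $c$ edges gives a pair of diversity $C+\gamma c$, which shows $p$ on one side and $\bar p$ on the other.

Conversely, take any pair of solutions, and let $c$ be the number of edges leaving the set of vertices at which it shows $p$. Suppose that at $t$ vertices it shows neither $p$ nor $\bar p$. The vertex variables contribute at most $2Mn-Mt$. Each edge avoiding these $t$ vertices contributes at most $2m$ if it is cut, and at most $2m-\gamma$ otherwise. The remaining edges, of which there are at most $3t$, exceed these bounds by at most $\gamma$ each. Since $M\ge3\gamma$, the diversity is at most $C+\gamma c$.

The maximum diversity is thus $C+\gamma c^*$, where $c^*$ is the size of a maximum cut. As $C=O(n)$ and $c^*\ge3n/4$, a constant gap for \textsc{Max-Cut} gives a constant gap for the diversity.
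\end{proof}

\subsection{A reduction for languages without the Helly property}

We may now assume that $\Gamma$ is not twisted. This assumption turns out to be so restrictive that any failure of the Helly property yields an exact parity equation.

\begin{lemma}\label{lem.parity}
Suppose that $\Gamma$ is not twisted and that some definable relation is not Helly. Then there is a definable ternary relation which, after renaming the values in each coordinate, equals
\[
P=\{(x,y,z)\in\{0,1\}^3: x+y+z\text{ is odd}\}.
\]
\end{lemma}
\begin{proof}
In a definable relation that is not Helly, take an inclusion-minimal set of pairwise compatible elements that lies in no member. It has at least three elements, all on different variables. Fix all but three of them with constants, and project onto the remaining three variables. This gives a definable relation $R$ that avoids some tuple $(a_1,a_2,a_3)$. By minimality, for each $i$ we can change $a_i$ into a value $b_i\ne a_i$ and obtain a tuple of $R$. In coordinate $i$, write $0$ for $a_i$ and $1$ for $b_i$, and let $p_i=(a_i,b_i)$. Then
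\[
100,\ 010,\ 001\in R,\qquad 000\notin R .
\]
These facts are symmetric in the three coordinates. The relation $R$ may also use other values.

\emph{Step 1: the arcs $p_i$ are reversible, and $110,101,011\notin R$.}
Fixing the third coordinate to $0$ gives a relation that contains $01$ and $10$ but not $00$. It ties $p_1$ to $\bar p_2$. In the same way there is a link from $p_i$ to $\bar p_j$ whenever $i\ne j$. Concatenating along $p_1,\bar p_2,p_3,\bar p_1$ shows that $p_1$ is reversible, and by symmetry so are $p_2$ and $p_3$. By Observation~\ref{obs.rigid}, none of these links is loose. This excludes $110$, $101$ and $011$.

\emph{Step 2: if two coordinates of a tuple of $R$ lie in $\{0,1\}$, then the tuple lies in $P$.}
By symmetry it suffices to consider the first two coordinates. For $i,j\in\{0,1\}$, let $Z_{ij}=\{c:(i,j,c)\in R\}$. We know that $1\in Z_{00}$, and that $Z_{01}$ and $Z_{10}$ contain $0$ but not $1$. The set $Z_{11}$ is nonempty, since otherwise the projection of $R$ onto the first two coordinates would be a loose link from $p_1$.

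Consider the gadget $R(u,v,z)$ with terminals $u$ and $v$ marked $\{0,1\}$, and with some mark on $z$. Its terminals can take all four pairs of values. If it were a link from $p_1$, it would therefore be loose, contrary to Observation~\ref{obs.rigid}. We use this twice.

Suppose that $c\in Z_{00}$ and $c'\in Z_{11}$ are distinct and that one of them is $1$. Mark $z$ with $\{c,c'\}$. The tuples $(0,0,c)$ and $(1,1,c')$ form a perfect pair showing $p_1$ and $p_2$. A pair showing $p_1$ and $\bar p_2$ does not use the value $1$ at $z$, so it is not perfect. We have found a link, which is impossible. Taking $c=1$ gives $Z_{11}=\{1\}$, and then taking $c'=1$ gives $Z_{00}=\{1\}$.

Suppose next that $c\in Z_{01}$ and $c'\in Z_{10}$ are distinct, and mark $z$ with $\{c,c'\}$. Some perfect pair shows $p_1$ and $\bar p_2$. A pair showing $p_1$ and $p_2$ shows $(1,1)$ at $z$, so it is not perfect. This is again a link. Hence $Z_{01}=Z_{10}=\{0\}$.

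\emph{Step 3: the other values can be excluded.}
The set
\[
U_2=\{c:\ (0,c,c'')\in R\text{ and }(1,c,c')\in R\text{ for some }c',c''\}
\]
is definable and contains $0$ and $1$. Suppose that it contains another value $c$, and let $(1,c,c')\in R$. By Step~2, $c'\notin\{0,1\}$. In the gadget $R(u,v,z)$, mark $u$ with $\{0,1\}$, mark $v$ with $\{0,c\}$, and mark $z$ with $\{1,c'\}$. The tuples $(0,0,1)$ and $(1,c,c')$ form a perfect pair showing $p_1$ and $(0,c)$. In a pair showing $p_1$ and $(c,0)$, the second tuple is $(1,0,0)$, whose last value is outside the mark of $z$. So the gadget is a link from $p_1$ to $(0,c)$, and the tuple $(1,0,0)$ makes it loose. This contradiction proves $U_2=\{0,1\}$.

Symmetrically, the set $U_1=\{0,1\}$ of the first coordinate is definable. By Step~2, the formula $R(u,v,z)\wedge U_1(u)\wedge U_2(v)$ defines $P$.
\end{proof}

\begin{lemma}\label{lem.hellyhard}
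If some definable relation is not Helly, then $\Gamma$ is hard.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem.twisthard} and~\ref{lem.parity}, we may assume that $P$ is definable. Let $H$ be a cubic graph. For each vertex $h$, take an atom $P(u_h,v_h,z_h)$ and fix $z_h$ to $1$, so that $u_h=v_h$ under the renaming. For each edge $hh'$, take an atom $P(u_h,v_{h'},z_{hh'})$, and give weight $1$ to both values of $z_{hh'}$. Every variable is used in only one coordinate of $P$, so the renaming is consistent.

The solutions correspond to the $0/1$-labellings of the vertices. Two solutions differ at $z_{hh'}$ exactly when their labellings differ at one end of the edge and agree at the other. These edges form a cut, and every cut arises in this way. If the cut has $c$ edges, then $\dsum=2c$ and $\dcov=|E(H)|+c$. A constant gap is preserved in both cases.
\end{proof}

\subsection{Completing the dichotomy}

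\begin{proof}[Proof of Theorem~\ref{thm.main}(b)]
Some set $\Opt(I)$ is not orderable. By Proposition~\ref{prop.orderable}, it has no coherent tournaments or it is not Helly. Lemmas~\ref{lem.twist} and~\ref{lem.twisthard} settle the first case, and Lemma~\ref{lem.hellyhard} settles the second.
\end{proof}

Both obstructions involve only three solutions at a time. This gives a finite test, which we prove in Appendix~\ref{app.decidable}.

\begin{corollary}\label{cor.decidable}
A finite language $\Gamma$ over a finite domain is a lattice language if and only if $F(\Gamma)$ is orderable. In particular, this property is decidable.
\end{corollary}

\section{A Dichotomy for the Bottleneck Measure}\label{sec.min}

For $k=2$ we have $\dmin=\dsum$, so Theorem~\ref{thm.main}(b) covers every language that is not a lattice language. To prove Theorem~\ref{thm.min}, it remains to give a reduction for languages that are not rectangular, and an algorithm for rectangular lattice languages.

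\subsection{When the language is not rectangular}

\begin{lemma}
If $\Gamma$ is not rectangular, then \DS{Min}{3} is NP-hard with polynomially bounded weights.
\end{lemma}
\begin{proof}
Let $R$ be a definable relation that contains $(a,d)$, $(b,c)$ and $(b,d)$, but not $(a,c)$. Given a node-weighted bipartite graph, impose $R(u,v)$ on every edge, with $u$ on the left. Put the weight of a left node on its value $a$, and the weight of a right node on its value $c$. (An isolated node first receives a neighbour of weight $0$.) In any solution, the nodes that take their weighted value form an independent set. Every independent set arises, by giving the other nodes the values $b$ and $d$. So it suffices to prove that maximizing $\dmin$ over three independent sets $X_1,X_2,X_3$ of a bipartite graph is NP-hard.

Say that a node has \emph{colour} $i$ if it lies in $X_i$ only, or in exactly the other two sets. Nodes in none or all of the sets are uncoloured. Let $W_i$ be the weight of colour $i$, and let $W$ be the total weight. Then $w(X_i\triangle X_j)=W_i+W_j$. Hence $\dmin\ge2W/3$ if and only if $W_1=W_2=W_3=W/3$.

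We reduce from \textsc{Clique}. Let $H$ have $n$ vertices and $m$ edges, and let $\kappa$ satisfy $2\le\kappa\le n$ and $\binom\kappa2\le m$. Take the incidence graph of $H$. Its vertex nodes are on the left and have weight $1$. Its edge nodes are on the right and have weight $\beta=n+1$. Put
\[
T_1=\kappa,\qquad T_2=n-\kappa+\beta\tbinom\kappa2,\qquad T_3=\beta\big(m-\tbinom\kappa2\big),\qquad \Lambda=T_1+T_2+T_3+1 .
\]
Add a left node $\alpha_1$ adjacent to all edge nodes, an isolated node $\alpha_2$, and a right node $\alpha_3$ adjacent to all vertex nodes. Give $\alpha_i$ the weight $\Lambda-T_i$, so that $W=3\Lambda$.

If $K$ is a clique of size $\kappa$, then the independent sets
\[
K\cup\{\alpha_1\},\qquad (V(H)\setminus K)\cup E(K)\cup\{\alpha_2\},\qquad (E(H)\setminus E(K))\cup\{\alpha_3\}
\]
are disjoint and have weight $\Lambda$ each.

Conversely, suppose that every colour has weight $\Lambda$. Then all nodes of positive weight are coloured. Any two of the nodes $\alpha_i$ together weigh more than $\Lambda$, so we may assume that $\alpha_i$ has colour $i$. The vertex and edge nodes of colour $2$ then weigh $T_2$. Since $n<\beta$, they consist of $n-\kappa$ vertex nodes and $\binom\kappa2$ edge nodes. If one of them lay in $X_1\cap X_3$, all its coloured neighbours would have colour $2$. But it is adjacent to $\alpha_1$ or $\alpha_3$. So all of them lie in the independent set $X_2$. Thus $\binom\kappa2$ edges have both ends among the other $\kappa$ vertices, and these vertices form a clique.
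\end{proof}

\subsection{When the language is a rectangular lattice language}

Let $\Gamma$ be a rectangular lattice language with constants. We first show that the classes of definable equivalence relations do not cross, which is the condition of Bulatov and Marx~\cite{BM10}. We write $\circ$ for the composition of binary relations.

\begin{lemma}\label{lem.noncrossing}
If $\theta$ and $\theta'$ are definable equivalence relations on the same set, then $\theta\circ\theta'=\theta\cup\theta'$. Consequently, $\theta\cup\theta'$ is a definable equivalence relation.
\end{lemma}
\begin{proof}
Suppose that $a\mathrel\theta c\mathrel{\theta'}b$ but $(a,b)\notin\theta\cup\theta'$. The definable relation $\theta\circ\theta'$ contains $(a,a)$, $(a,b)$ and $(b,b)$, so it contains $(b,a)$. Thus $b\mathrel\theta d\mathrel{\theta'}a$ for some $d$.

The solution set of $\theta(u,v)\wedge\theta'(u,v')$ is orderable. Its projection $\theta$ ties both $(a,b)$ and $(c,d)$ to $(c,d)$. By Observation~\ref{obs.coherent}, $a<_ub$ if and only if $c<_ud$. Its projection $\theta'$ ties both $(a,b)$ and $(d,c)$ to $(d,c)$. So $a<_ub$ if and only if $d<_uc$, a contradiction.
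\end{proof}

\begin{lemma}\label{lem.cograph}
The conflict graph of $S=\Opt(I)$ has no induced path on four vertices.
\end{lemma}
\begin{proof}
Suppose that $e_1e_2e_3e_4$ is such a path, and let $v_i$ be the variable of $e_i$. These variables need not be distinct. We abbreviate $x_{v_i}$ to $x_i$, and $S_{v_iv_j}$ to $S_{ij}$. Choose $x,y,z\in S$ with
\[
e_1,e_3\in x,\qquad e_1,e_4\in y,\qquad e_2,e_4\in z .
\]
By rectangularity, two values of $v_i$ have equal or disjoint neighbourhoods in $S_{ij}$. So $\rho_{ij}=S_{ij}\circ S_{ji}$ is a definable equivalence relation, and it relates the values with equal neighbourhoods.

The value $z_3$ is compatible with $e_2$ and with $e_4$, while $x_3$ is compatible with neither. The value $y_3$ is compatible with $e_4$. By Lemma~\ref{lem.noncrossing}, $\sigma=\rho_{32}\cup\rho_{34}$ is a definable equivalence relation. It contains $(y_3,z_3)$ but not $(x_3,z_3)$.

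Let $\tau=S_{23}\circ\sigma\circ S_{32}$. Since $\sigma\supseteq\rho_{32}$, all $s,t\in S$ satisfy $s_2\mathrel\tau t_2\iff s_3\mathrel\sigma t_3$. So $\tau$ is a definable equivalence relation that contains $(y_2,z_2)$ but not $(x_2,z_2)$.

Finally, $x_2$ and $y_2$ are compatible with $e_1$, while $z_2$ is not. So $\rho_{21}$ contains $(x_2,y_2)$ but not $(x_2,z_2)$. The pair $(x_2,z_2)$ therefore lies in $\rho_{21}\circ\tau$ but not in $\rho_{21}\cup\tau$. This contradicts Lemma~\ref{lem.noncrossing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.min}]
Only the algorithm remains. Compute the conflict graph $G$ by Lemma~\ref{lem.graph}. Since $\Opt(I)$ is Helly, its members are exactly the maximal independent sets of $G$. A graph with no induced path on four vertices can be built from single vertices by disjoint unions and complete joins, and such a construction can be found in polynomial time~\cite{CLS81}.

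Consider a graph $G'$ in this construction and a set $K\subseteq\{1,\dots,k\}$. We compute all vectors $(w(X_i\cap X_j))_{i\le j}$ that occur when $X_i$ is a maximal independent set of $G'$ for $i\in K$, and $X_i=\emptyset$ for $i\notin K$. We store one witness per vector. For a single vertex this is immediate. A maximal independent set of a disjoint union consists of one from each part, so we add vectors of the two parts with the same $K$. A maximal independent set of a complete join is one of a single part, so we add vectors over all partitions of $K$ into two sets.

Each graph has at most $2^k(W+1)^{k^2}$ entries. The vectors for $G$ and $K=\{1,\dots,k\}$ determine all pairwise distances, and we return the best witness.
\end{proof}

\section{A Dichotomy for Plain Weights}\label{sec.plain}

We now prove Theorem~\ref{thm.plain}. We regard $k$ solutions as one solution over the domain $D^k$. The resulting instance is exponentially large. Its basic relaxation, however, is invariant under permuting the $k$ solutions, and the usual averaging over a symmetry group shrinks it to polynomial size.

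Let $r$ be the largest arity in $\Gamma$, and let $\Delta$ be the finite set of definable relations of arity at most $r$. For $y\in D^k$, let $\delta_k(y)$ be the contribution to the diversity of a variable of weight $1$ that takes the values $y_1,\dots,y_k$. For $R\in\Delta$, let $R^{(k)}$ be the relation over $D^k$ which requires $R$ in each of the $k$ components. Let $\Gamma_k$ consist of these relations, as crisp cost functions, together with the unary function $-\delta_k$. The two lemmas below prove the theorem for either measure.

\begin{lemma}
If $\Gamma$ or some $\Gamma_k$ has no cyclic fractional polymorphism, then the evaluation version is NP-hard for a fixed $k$.
\end{lemma}
\begin{proof}
We use Theorem~\ref{thm.vcsp}(a). If $\Gamma$ has none, then already the minimum cost is NP-hard to compute. Suppose that $\Gamma_k$ has none. An instance of $\Gamma_k$ consists of a formula $\Phi$ over $\Delta$, imposed in all $k$ components, and some number $w_v$ of terms $-\delta_k(v)$ for each variable $v$. Variables outside $\Phi$ are optimized separately. Apply Lemma~\ref{lem.formula} to $\Phi$. The minimum cost of the resulting instance tells us whether $\Phi$ is satisfiable. If it is, the optimum we seek is minus the maximum diversity under the plain weights $w_v$.
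\end{proof}

\begin{lemma}
If $\Gamma$ and all $\Gamma_k$ have cyclic fractional polymorphisms, then the evaluation version can be solved in polynomial time, with $k$ part of the input.
\end{lemma}
\begin{proof}
Compute the minimum cost $c$ of $I$ by Theorem~\ref{thm.vcsp}(b). We may assume that it is finite. Let $S=\Opt(I)$.

\emph{Step 1: compute the sets $S_v$ and a formula $\Phi$ over $\Delta$ with solution set $S$.}
Suppose first that $\Gamma$ has constants. By fixing variables, we compute each $S_v$ and the projection of $S$ onto the variables of each term. Let $\Phi$ be the conjunction of these projections. Every member of $S$ satisfies $\Phi$.

Conversely, let $x$ satisfy $\Phi$. Let $\lambda^x$ be the solution of the basic relaxation induced by $x$, and let $\lambda$ be the one induced by the uniform distribution on $S$. The support of $\lambda^x$ is contained in that of $\lambda$. Hence, for small $\varepsilon>0$, the point $(1+\varepsilon)\lambda-\varepsilon\lambda^x$ is feasible for the relaxation in Theorem~\ref{thm.vcsp}(c). Its value $c-\varepsilon(\mathrm{cost}(x)-c)$ must be at least $c$, so $x\in S$.

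If $\Gamma$ is crisp, then $I$ itself serves as $\Phi$. To find $S_v$, apply Theorem~\ref{thm.vcsp}(b) to the fixed language $\Gamma_{|D|}$, and compute $|D|$ most diverse solutions with weight on $v$ only. They take every value of $S_v$ at $v$. Otherwise some value would be repeated, and replacing one repetition by a missing value would increase the diversity.

\emph{Step 2: an exact relaxation of exponential size.}
Add the atoms $S_v(v)$ to $\Phi$. Let $J$ be the instance of $\Gamma_k$ given by $\Phi$ and the weights. We never write it down. The values that $v$ takes in feasible assignments of $J$ are exactly those in $(S_v)^k$, because the $k$ solutions can be chosen independently. By Theorem~\ref{thm.vcsp}(c), the value of the basic relaxation of $J$ is minus the maximum diversity.

\emph{Step 3: compressing the relaxation.}
A tuple of $R^{(k)}$ is a sequence of $k$ tuples of $R$. Its \emph{histogram} records how often each tuple of $R$ occurs, and it determines a histogram of values for each variable of the atom. Consider the linear program that chooses a distribution on histograms for every atom and every variable. It requires the distribution of an atom to induce the distributions of its variables. It minimizes $-\sum_v w_v\,\mathbb E\,\delta_k$, where the $v$th expectation is over the distribution of $v$. This is well defined, since $\delta_k(y)$ depends only on the histogram of $y$.

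Passing to histograms maps a solution of the basic relaxation of $J$ to a solution of this program with the same value. In the other direction, draw a histogram and arrange its $k$ entries in uniformly random order. A uniformly random arrangement of tuples projects to a uniformly random arrangement of values, so the marginal constraints hold. The two programs therefore have the same optimum. An atom has at most $(k+1)^{|D|^r}$ histograms, so the compressed program can be built and solved in polynomial time.
\end{proof}

\section{Concluding remarks}

For valued constraint languages with constants, the lattice structure found in minimum $s$-$t$ cuts is both sufficient and, unless $\mathrm P=\mathrm{NP}$, necessary for maximizing weighted pairwise-sum or coverage diversity in polynomial time. The bottleneck measure needs rectangularity in addition.

Our result for plain weights is weaker in two respects. It gives the maximum diversity, but we do not know how to construct the $k$ solutions in time polynomial in $k$. Its criterion also refers to every $k$, and we do not know whether it is decidable. A structural description of the tractable languages might settle both points. Another direction is to classify instances in which each variable occurs in at most two terms. That setting contains flows and matchings, and our gadgets do not respect it.

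\appendix

\section{Proof of Corollary~\ref{cor.decidable}}\label{app.decidable}

One direction is in Lemma~\ref{lem.majority}. For the other, suppose that $F(\Gamma)$ is orderable, and fix orders that witness this. By the same lemma, a majority operation preserves all definable relations. They are then Helly, by the induction in Proposition~\ref{prop.orderable} with this operation in place of the median.

Suppose that some definable relation has no coherent tournaments. The proof of Lemma~\ref{lem.twist} gives definable binary relations $R_1,\dots,R_t$ and triples $\tau_i=(a_i,b_i,c_i)$, where $\tau_0=(a,b,a)$ and $\tau_t=(b,a,a)$. Each $R_i$ ties $(a_{i-1},b_{i-1})$ to $(a_i,b_i)$ and contains $(c_{i-1},c_i)$. The projection of $F(\Gamma)$ onto the variables $(\tau_{i-1},\tau_i)$ is contained in $R_i$, and it contains $(a_{i-1},a_i)$ and $(b_{i-1},b_i)$. So it ties the same arcs.

By Observation~\ref{obs.coherent}, the variables $(a,b,a)$ and $(b,a,a)$ order the values $a$ and $b$ in opposite ways. Permuting the positions in all the triples gives the same conclusion for any two of $(a,a,b)$, $(a,b,a)$ and $(b,a,a)$. But three variables cannot order two values in pairwise opposite ways. Hence every definable relation is orderable, by Proposition~\ref{prop.orderable}.

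By Theorem~\ref{thm.tz}, membership of an operation in $F(\Gamma)$ can be decided by a linear program. Orderability of this finite set can then be checked directly. \qed

\section{A Language That Is Tractable Only for Plain Weights}\label{app.example}

Let $D=\{00,01,10,11\}$, and let $\Gamma$ consist of the constants and the componentwise order $\preceq$. This relation ties $(00,01)$ to both $(00,11)$ and $(10,01)$. It also ties $(00,10)$ to both $(00,11)$ and $(01,10)$. Coherent tournaments would therefore have to orient $(10,01)$ and $(01,10)$ alike at the second variable, which is impossible. So $\Gamma$ is not a lattice language, and with general weights it is hard for $k=2$.

With plain weights it is easy. A feasible instance has a least solution $\ell$ and a greatest solution $h$ with respect to $\preceq$, and both are found by propagating the constants. For every $z\in D$, the assignment $x^z_v=(z\vee\ell_v)\wedge h_v$ is a solution. Let $z$ run cyclically through $00,11,01,10$, and take the first $k$ of these solutions. At each variable $v$, their values are spread as evenly as possible over the interval $[\ell_v,h_v]$. Every solution takes its value at $v$ in this interval. Hence the collection maximizes the contribution of all variables at once, for both $\dsum$ and $\dcov$.

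\end{document}
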